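\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\slpm}{\mathbf{SL}^{\pm}(n+1)}
\newcommand{\pgl}{\mathbf{PGL}(n+1)}
\newcommand{\na}{\nabla}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[The Lewy transform and projectively flat manifolds]{The Lewy Transform and Convexity of Locally Projectively Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loftin proved that a closed locally projectively flat manifold is a quotient of a bounded convex domain exactly when the dual of its tautological bundle has a negative section $u$ with positive definite Hessian. We give a short proof. On the tautological bundle of the universal cover, we subtract the gradient of $\log(-u)$ from the developing map. The resulting map, a Lewy transform, expands a complete metric and so is a diffeomorphism onto $\re^{n+1}$. It follows in a few lines that the developing map is injective with bounded convex image. The argument also applies to manifolds with boundary, when $u$ tends to zero at the boundary in developed coordinates.
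\end{abstract}

\maketitle

\section{Introduction}

A locally projectively flat structure on a connected manifold $M^n$ is an atlas with values in $\rp^n$ whose coordinate changes lie in $\pgl$. Any one chart continues to a developing map $\tilde M\to\rp^n$ on the universal cover. In general this map is not injective and its image is not convex. We call $M$ \emph{properly convex} if it is projectively equivalent to $\Omega/\Gamma$, where $\Omega$ is a bounded convex domain in an affine chart $\re^n\subset\rp^n$ and $\Gamma\subset\pgl$ is a discrete group acting freely and properly discontinuously on $\Omega$.

Now let $u$ be a negative section of the dual $\tau^*$ of an oriented tautological bundle over $M$ (see Section \ref{bundle}). Loewner and Nirenberg \cite{LN} observed that
$$g=-\frac1u\,u_{ij}\,dt^idt^j$$
does not depend on the inhomogeneous coordinates $t$. Loftin showed that the positivity of this tensor detects proper convexity.

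\begin{thm}[{\cite[Theorem 1]{Loftin}}]\label{main}
For a closed locally projectively flat manifold $M$, these conditions are equivalent:
\begin{enumerate}
\item There are an oriented tautological bundle $\tau$ over $M$ and a negative section $u$ of $\tau^*$ with $u_{ij}>0$ in projective coordinates.
\item $M$ is properly convex.
\end{enumerate}
\end{thm}

Our contribution is a simpler proof that 1 implies 2. The converse is obtained in \cite{Loftin} from Cheng and Yau's solution of a Monge--Amp\`ere equation \cite{CY77}. It also follows from Vinberg's characteristic function \cite{Vinberg}, as is well known (see \cite{Labourie,CLT}), and we include that argument.

Several proofs that 1 implies 2 are known. The one in \cite{Loftin} rests on a gradient estimate in affine differential geometry, in the manner of Cheng and Yau \cite{CY86}. Labourie \cite[Theorem 3.2.1]{Labourie} uses differential inequalities along geodesics to show that the graph of $-1/u$ is properly immersed, and then uses the global convexity of such locally convex hypersurfaces. The closest route to ours passes to a Hessian metric on the total space of $\tau$, where the convexity theorems of Koszul \cite{Koszul} and Shima--Yagi \cite{SY} apply; see \cite{LoftinKE} and the account of Cooper, Long and Tillmann \cite[Section 3]{CLT}. There one bounds the lengths of the segments sweeping out a triangle, runs a continuity argument to fill in the triangle, and excludes complete lines separately. Cooper and Tillmann \cite{CT} give a version of Koszul's criterion for sections that need not be smooth.

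We use the same Hessian metric, but none of these convexity theorems. Let $x$ be the developing map of $\tau$ and let $y=\na\log(-u)$. The Hessian metric is $-dx\cdot dy$, and the identity
$$|d(x-y)|^2=|d(x+y)|^2-4\,dx\cdot dy$$
takes the place of the estimates and of the continuity argument. It shows both that $x-y$ is a global coordinate system and that $x+y$ is $1$-Lipschitz in these coordinates. The whole argument is the proof of Proposition \ref{key}. Beyond calculus, it needs only two textbook criteria for a map to be a covering.

The device itself is classical. For a convex function $f$ on a convex domain, $x+\na f$ is Lewy's transformation \cite{Lewy}, familiar from Nitsche's proof of Bernstein's theorem \cite{Nitsche}. The passage between monotone and $1$-Lipschitz maps is Minty's \cite{Minty}. Our first step is also the standard proof that a complete spacelike submanifold of maximal dimension in a pseudo-Euclidean space is an entire graph. For gradient graphs as spacelike submanifolds see Jost and Xin \cite{JX}, and for the pair $(x,y)$ in affine differential geometry see Rungi \cite{Rungi}. We have not seen these ideas used to prove that a developing map is injective with convex image.

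\begin{rem}
The proof extends to manifolds with boundary (Theorem \ref{boundary}). There we take the condition $u\to0$ in developed coordinates, which is how it is used in \cite{Loftin}. A weaker reading of this condition is possible. We treat it only under an extra hypothesis, in the remark that ends the paper.
\end{rem}

\section{The metric on the tautological bundle}\label{bundle}

The nonzero vectors of the tautological bundle of $\rp^n$ form the space $\re^{n+1}\setminus0$. A tautological bundle $\tau$ over $M$ is glued from pieces of this bundle by a consistent lift of the coordinate changes to $\slpm$, the group of matrices of determinant $\pm1$. Suppose $\tau$ is oriented, pull it back to $\tilde M$, and let $N$ be the set of positive vectors. Then $N$ is simply connected and has linear coordinate changes. So its charts continue to a local diffeomorphism
$$x:N\to\re^{n+1},\qquad x(\lambda p)=\lambda x(p)\quad(\lambda>0),$$
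which covers the developing map of $M$. We use $x$ as local coordinates on $N$, and take gradients, dot products and norms with respect to the Euclidean structure of $\re^{n+1}$.

A smooth negative section $u$ of $\tau^*$ is the same thing as a smooth positive $\pi_1M$-invariant function $F=-u$ on $N$ that is homogeneous of degree one. Put
$$y=\na\log F:N\to\re^{n+1},\qquad G=-dx\cdot dy.$$
Thus $G$ is the Hessian of $-\log F$. Homogeneity gives
\begin{equation}\label{euler}
x\cdot y=1,\qquad y(\lambda p)=\lambda^{-1}y(p).
\end{equation}

\begin{lem}\label{product}
Identify $N$ with $\tilde M\times\re$ by the bundle projection and the function $\log F$. Then $G=g+(d\log F)^2$. In particular, $G>0$ if and only if $u_{ij}>0$.
\end{lem}

\begin{proof}
The Hessian $G$ is unaffected by linear changes of coordinates, so locally we may write $x=s(t^1,\dots,t^n,1)$ with $s>0$, and $F=-s\,u(t)$. Then $\na F=-(u_1,\dots,u_n,\,u-t^ku_k)$, and so
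$$dx\cdot d(\na F)=-s\,u_{ij}\,dt^idt^j=-Fg.$$
Since $y=\na F/F$, we get $dx\cdot dy=-g-(dF/F)^2$.
\end{proof}

\section{The characteristic function}\label{char}

We recall Vinberg's construction, which gives the easier half of the theorem.

\begin{prop}\label{vinberg}
A properly convex manifold $\Omega/\Gamma$ has an oriented tautological bundle and a negative section $u$ of its dual with $u_{ij}>0$. Moreover, $F/|x|$ tends to zero at $\partial\Omega$.
\end{prop}

\begin{proof}
Let $C\subset\re^{n+1}$ be one of the two open convex cones over $\Omega$. Each element of $\Gamma$ has exactly one lift to $\slpm$ preserving $C$. These lifts define an oriented tautological bundle with $N=C$. Since $\Omega$ is bounded, the dual cone
$$C^*=\{\eta:\ z\cdot\eta>0\text{ for all }z\in\overline C\setminus0\}$$
is open and nonempty. For $x\in C$ set
$$\varphi(x)=\int_{C^*}e^{-x\cdot\eta}\,d\eta,\qquad F=\varphi^{-1/(n+1)}.$$
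If the ball of radius $r$ about $x$ lies in $C$, then $x\cdot\eta\ge r|\eta|$ on $C^*$. So $\varphi$ is finite and smooth. A change of variables gives $\varphi(Ax)=|\det A|^{-1}\varphi(x)$ for every linear automorphism $A$ of $C$. Hence $F$ is $\Gamma$-invariant and homogeneous of degree one, and it defines a section $u$. The Hessian $(n+1)G$ of $\log\varphi$ is the covariance matrix of the probability measure $\varphi(x)^{-1}e^{-x\cdot\eta}d\eta$ on $C^*$. It is positive definite because $C^*$ is open, so $u_{ij}>0$ by Lemma \ref{product}.

Finally let $z\in\partial C\setminus0$. A supporting hyperplane at $z$ gives $\eta_0\ne0$ with $\eta_0\cdot z=0$ and $\eta_0\cdot C\ge0$. Any ball in $C^*$ has infinitely many disjoint translates in the direction $\eta_0$. They all lie in $C^*$, and they contribute equally to $\int_{C^*}e^{-z\cdot\eta}d\eta$, which is therefore infinite. By Fatou's lemma, $F(x)\to0$ as $x\to z$. Taking $|x|=1$ gives the last assertion.
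\end{proof}

\section{The Lewy transform}\label{lewy}

We use two standard facts about maps between connected manifolds without boundary. A local isometry from a complete Riemannian manifold is a covering map \cite[Chapter 7, Lemma 3.3]{doCarmo}. A proper local diffeomorphism is also a covering map.

Assume $u_{ij}>0$, with $M$ not necessarily compact. Define the \emph{Lewy transform} $\Phi=x-y:N\to\re^{n+1}$. Expanding the squares gives
\begin{equation}\label{identity}
|d\Phi|^2=|d(x+y)|^2+4G=|dx|^2+|dy|^2+2G.
\end{equation}
In particular $|d\Phi|^2$ is a Riemannian metric on $N$.

\begin{prop}\label{key}
If the metric $|d\Phi|^2$ is complete, then $M$ is properly convex.
\end{prop}

\begin{proof}
The map $\Phi$ is a local isometry from this metric to the Euclidean one. So it is a covering of $\re^{n+1}$, and hence a diffeomorphism. By (\ref{identity}), $(x+y)\circ\Phi^{-1}$ has derivative of norm at most one, and so is $1$-Lipschitz. Writing $x_p$ for $x(p)$, this says
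$$|(x_p-x_q)+(y_p-y_q)|\le|(x_p-x_q)-(y_p-y_q)|\qquad(p,q\in N).$$
Square both sides and use $x\cdot y=1$ to get $x_p\cdot y_q+x_q\cdot y_p\ge2$. Now replace $p$ by $\lambda p$ and let $\lambda\to\infty$. By (\ref{euler}), $x_p\cdot y_q\ge0$. So if $C$ is the convex hull of $x(N)$, an open convex cone, then
\begin{equation}\label{positive}
z\cdot y_q\ge0\qquad\text{for all }z\in C,\ q\in N.
\end{equation}

If $C$ contains the closed ball of radius $r$ about $x_q$, take $z=x_q-ry_q/|y_q|$ in (\ref{positive}) to find $|y_q|\le1/r$. Thus for each compact $K\subset C$, the map $\Phi=x-y$ is bounded on the closed set $x^{-1}(K)$. Since $\Phi$ is a diffeomorphism onto $\re^{n+1}$, this set is compact. So $x:N\to C$ is a proper local diffeomorphism, hence a covering. As $C$ is convex, $x$ is a diffeomorphism onto $C$.

Since $dx\cdot dy$ is definite, $y$ is a local diffeomorphism, and $y(N)$ contains a closed ball, with center $a$ and radius $\epsilon>0$ say. Then (\ref{positive}) gives $z\cdot a\ge\epsilon|z|$ on $C$. So $C$ is the cone over the bounded convex domain $\Omega=C\cap\{z\cdot a=1\}$.

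Dividing by $\re^+$, the developing map is a diffeomorphism of $\tilde M$ onto $\Omega$. It carries the deck group to a group $\Gamma\subset\pgl$ that acts freely and properly discontinuously on $\Omega$, and is therefore discrete. Thus $M=\Omega/\Gamma$.
\end{proof}

\section{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assume 1. Since $M$ is closed, $g$ is complete on $\tilde M$, and so the product metric $G$ of Lemma \ref{product} is complete. By (\ref{identity}), $|d\Phi|^2\ge4G$ is complete as well, and Proposition \ref{key} gives 2. The converse is Proposition \ref{vinberg}.
\end{proof}

Compactness served only to make $g$ complete, so the same proof applies to any $M$ on which $g$ is a complete Riemannian metric, a case treated in \cite{LoftinKE}.

Now let $M$ be compact with boundary, with a locally projectively flat structure on its interior $M^o$. Form $N$ over $M^o$. We say that $u\to0$ at $\partial M$ if
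\begin{equation}\label{vanish}
F(p_i)/|x(p_i)|\to0\quad\text{whenever the images of $p_i\in N$ in $M$ tend to $\partial M$.}
\end{equation}
In inhomogeneous coordinates on the target of the developing map, this ratio is $|u(t)|/\sqrt{1+|t|^2}$. The condition does not depend on the choice of developing map, and it requires no structure on $\partial M$. It is in this form that the proof of \cite[Theorem 2]{Loftin} uses the boundary condition, to keep the sublevel sets of $u$ away from $\partial M$.

\begin{thm}\label{boundary}
For such an $M$, these conditions are equivalent:
\begin{enumerate}
\item There are an oriented tautological bundle $\tau$ over $M^o$ and a negative section $u$ of $\tau^*$ with $u_{ij}>0$ that satisfies {\rm(\ref{vanish})}.
\item $M^o$ is properly convex.
\end{enumerate}
\end{thm}

\begin{proof}
Assume 1. By Proposition \ref{key}, it suffices to show that every path $c:[0,1)\to N$ of finite length for $|d\Phi|^2$ has a limit. By (\ref{identity}) and Lemma \ref{product},
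$$|d\Phi|^2\ge|dx|^2+2(d\log F)^2+2g.$$
So $x$ and $\log F$ converge along $c$, and $F/|x|$ is bounded away from zero. By (\ref{vanish}), the image of $c$ in $M^o$ stays in a compact set. This image has finite $g$-length, so it converges, and then so does its lift to the universal cover. Since $\log F$ also converges, $c$ has a limit in $N$.

Conversely, if points of $M^o=\Omega/\Gamma$ tend to $\partial M$, then any lifts of them leave every compact subset of $\Omega$. So the section of Proposition \ref{vinberg} satisfies (\ref{vanish}).
\end{proof}

\begin{rem}
When the charts and $\tau$ extend to $\partial M$, one might ask only that $u\to0$ at the boundary in each separate chart. This suffices if $g$ is bounded below by a Riemannian metric on the compact manifold $M$, for instance if $u$ is $C^2$ with $u_{ij}>0$ up to the boundary. Indeed, the image of the path $c$ above then converges in $M$. The limit is not on $\partial M$, because $F/|x|$ is bounded away from zero along $c$.

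In general, vanishing in each chart is weaker than (\ref{vanish}). Let $M$ be the annulus obtained from $\{t^1,t^2\ge0\}\setminus0$ by dividing by the action $t\mapsto(32t^1,2t^2)$ of $\operatorname{diag}(8,\frac12,\frac14)$. The invariant function
$$F=x_1^{1/4}x_2^{3/4}+(x_1x_2x_3)^{1/3}$$
defines a section with $u_{ij}>0$ on $M^o$ that vanishes on $\partial M$ in each chart. But $F/|x|\ge1/\sqrt3$ at the points $(1,1,2^{-j})$, $j\ge0$, whose images in $M$ tend to the boundary point $t=(0,1)$. Here large sublevel sets of $u$ do accumulate on $\partial M$, so neither our argument nor that of \cite{Loftin} applies. This annulus is nevertheless properly convex. We do not know whether vanishing in each chart always suffices.
\end{rem}

\end{document}
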